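\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Rc}{\operatorname{Rc}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\gb}{\bar{g}}
\newcommand{\Rb}{\bar{R}}
\newcommand{\Db}{\bar{\Delta}}
\newcommand{\cN}{\mathcal{N}}

\title[Time-analyticity of the Ricci flow]{A short proof of the time-analyticity of the Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kotschwar's theorem that a complete Ricci flow of bounded curvature is a real-analytic curve of metrics at positive times. Relative to a fixed connection, the Ricci tensor satisfies a heat equation whose coefficients involve at most two derivatives of its own time integral. One linear Schauder estimate, which we derive from the maximum principle, then bounds all of its Taylor coefficients in time at once. The proof uses no change of gauge, no spatial analyticity, and no bound on the injectivity radius. A variant recovers Kotschwar's estimates on mixed derivatives and the space-time analyticity of the metric in local coordinates.
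\end{abstract}
\maketitle

\section{Introduction.}

Consider a smooth family $g(t)$, $0\leq t\leq\Omega$, of Riemannian metrics on an $n$-manifold $M$ which evolves by the Ricci flow
\begin{equation}\label{eq:rf}
\partial_t g=-2\Rc(g).
\end{equation}
Bando \cite{Bando} showed that, for compact $M$, each time-slice with $t>0$ is a real-analytic Riemannian manifold. Analyticity in the time variable was established by Kotschwar \cite{KTime}, and our purpose is to give a simpler proof of his result.

\begin{theorem}[Kotschwar]\label{thm:main}
Let $g(t)$ be a smooth solution to \eqref{eq:rf} with $g(0)$ complete and $|\Rm|\leq M_0$ on $M\times[0,\Omega]$. Then $t\mapsto g(t)$ is a real-analytic map from $(0,\Omega)$ to the Banach space $BC(T_2(M))$ of bounded continuous $2$-tensors, with the supremum norm defined by $g(0)$.
\end{theorem}

We know of two earlier proofs. The one in \cite{KTime} applies the maximum principle to a weighted sum of all the mixed derivatives $\nabla^k\partial_t^l\Rm$. It requires formulas for the commutators of these operators with the heat operator, and a long series of combinatorial estimates to control them. Shao \cite{Shao} later found a shorter route through the Ricci--DeTurck flow. He first proves that this flow is analytic jointly in space and time, using continuous maximal regularity, a family of localized translations, and the implicit function theorem, and then returns to the Ricci flow. He treats compact manifolds and notes that his techniques extend to uniformly regular ones. Such manifolds are noncollapsed, which those in Theorem \ref{thm:main} need not be.

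We estimate the time derivatives alone, in the original gauge. Theorem \ref{thm:main} will follow from the next bound and Taylor's formula.

\begin{theorem}\label{thm:est}
There is a constant $C=C(n)$ such that every solution as in Theorem \ref{thm:main} satisfies
\[
|\partial_t^l\Rc|_{g(t)}\leq C^{l+1}M_0\,(M_0+t^{-1})^{l}\,l!
\]
on $M\times(0,\Omega]$ for all $l\geq0$.
\end{theorem}

\subsection{Remarks on the proof}
Although \eqref{eq:rf} is only weakly parabolic, the velocity $u=\partial_tg$ solves the Lichnerowicz heat equation of $g(t)$. The coefficients of that equation contain two derivatives of $g$. If we regard $g$ as the time integral of $u$, these are controlled by two derivatives of $u$, and two derivatives are exactly what the Schauder estimate gains. Thus the equation for $u$ closes without loss. We apply the Schauder estimate to the tensors $t^l\partial_t^lu/l!$ and sum over $l\leq N$ with weights $\rho^l$. The resulting norm is submultiplicative, so there are no terms to count, and we obtain a single quadratic inequality whose constants do not depend on $N$.

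Several of the ingredients are borrowed. Coupling a parabolic equation for the curvature to an ordinary differential equation for the metric is the basis of Kotschwar's uniqueness proofs \cite{KBack,KEnergy}. The tensors $t^l\partial_t^lu/l!$ are the Taylor coefficients of $u(\lambda t)$ at $\lambda=1$, so our argument is a version, by Cauchy's method of majorants, of Angenent's parameter trick \cite{Angenent}. For related real-variable arguments, see Dong--Zhang \cite{DongZhang}. The Schauder estimate is of classical type, and we prove it by Lunardi's interpolation method \cite{Lunardi}. What we add is the observation that the equation for $u$ closes in this way, which removes the need for both the DeTurck gauge and spatial analyticity.

The proof of Theorems \ref{thm:main} and \ref{thm:est} is contained in Sections \ref{sec:notation}--\ref{sec:linear}. It takes as known Shi's derivative estimates, the standard evolution equations for the connection and the Ricci tensor, the maximum principle, and the solvability of the linear heat equation.

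\subsection{Mixed derivatives and analyticity in local coordinates}
The same argument, run in a different norm and combined with Bando's spatial estimates, yields the other two theorems of \cite{KTime}. We prove them in Section \ref{sec:mixed}, which is not needed for Theorem \ref{thm:main}.

\begin{theorem}\label{thm:mixed}
Let $g(t)$ be as in Theorem \ref{thm:main}, with Levi-Civita connection $\nabla$ and $(3,1)$-curvature tensor $\Rm$.
\begin{enumerate}
\item[(a)] There is a constant $C=C(n)$ such that, on $M\times(0,\Omega]$ and for all $k,l\geq0$,
\[
|\nabla^k\partial_t^l\Rm|_{g(t)}\leq C^{k+l+1}M_0\,(M_0+t^{-1})^{k/2+l}\,k!\,l!.
\]
\item[(b)] If $t_0\in(0,\Omega)$ and $g_{ij}(x,t_0)$ is real-analytic in some coordinates $x$ about $x_0$, then $g_{ij}(x,t)$ is real-analytic in $(x,t)$ near $(x_0,t_0)$.
\end{enumerate}
\end{theorem}

In particular, $t^{k/2+l}|\nabla^k\partial_t^l\Rm|\leq K_0L_0^{k/2+l}(k+l)!$ with $K_0=CM_0$ and $L_0=C^2(1+M_0\Omega)$, which is the form of the estimate in \cite{KTime}.

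\section{Notation and conventions}\label{sec:notation}

\subsection{Normalization}
By rescaling, we will reduce everything to a complete solution on $M\times[-1,1]$ with
\begin{equation}\label{eq:small}
|\Rm|\leq\delta,\qquad 0<\delta\leq 1/2.
\end{equation}
We work with such a solution, on the subinterval $[0,1]$, unless we say otherwise. Let $\gb=g(0)$, and let $D$, $\Db$, and $\Rb$ be the connection, rough Laplacian, and curvature tensor of $\gb$. The symbols $\nabla$, $\Delta$, and $\Rm$ denote those of $g(t)$. Norms are taken with respect to $\gb$. We write $C$ for constants depending only on $n$, and $C_k$ for constants depending only on $n$ and $k$.

Shi's estimates \cite{Shi} state that a complete solution with $|\Rm|\leq K$ on $M\times[0,T]$, $T\leq1/K$, satisfies $|\nabla^k\Rm|_{g(t)}\leq C_kKt^{-k/2}$. Together with \eqref{eq:rf} and \eqref{eq:small}, they give
\begin{equation}\label{eq:shi}
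C^{-1}\gb\leq g(t)\leq C\gb,\qquad|\nabla^k\Rm|\leq C_k\delta\qquad\text{on }M\times[0,1].
\end{equation}

\subsection{Tensors}
We write $S*T$ for a linear combination of $\gb$-contractions of $S\otimes T$, with indices in any order and coefficients depending only on $n$. A smooth family of tensors $T(t)$, $t\in[0,1]$, is \emph{admissible} if every $D^k\partial_t^lT$ is bounded on $M\times[0,1]$. The same term applies to tensors independent of $t$.

\subsection{A H\"older norm}
For an admissible tensor $f$, put $\|f\|_k=\sum_{i\leq k}\sup_M|D^if|$ and
\[
[f]=\sup_{0<r\leq1}\ \inf_{f=f'+f''}\left(r^{-1}\|f'\|_0+r\|f''\|_1\right),
\]
where $f'$ and $f''$ are admissible. This is the interpolation form of the $C^{1/2}$-norm, and it requires no charts. Taking $r=1$, and then $f'=0$, we see that $\|f\|_0\leq[f]\leq\|f\|_1$. Permuting indices does not change $[f]$, and a contraction increases it by a factor of at most $\sqrt n$. For a family $T$, we put
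\[
[T]=\sup_{0\leq t\leq1}[T(t)],\qquad[T]_2=[T]+[DT]+[D^2T].
\]

\begin{lemma}\label{lem:norm}
Admissible families satisfy $[S\otimes T]\leq7[S][T]$ and $\left[\int_0^tT(s)\,ds\right]\leq[T]$.
\end{lemma}
\begin{proof}
Fix $t$ and $r$, and assume by homogeneity that $[S],[T]<1$. Write $S=S'+S''$ with $\|S'\|_0\leq r$ and $\|S''\|_1\leq1/r$, so that $\|S''\|_0\leq2$, and do the same for $T$. In
\[
S\otimes T=(S'\otimes T+S''\otimes T')+S''\otimes T'',
\]
the first part has $\|\cdot\|_0\leq3r$ and the second has $\|\cdot\|_1\leq4/r$. This proves the first claim. The second holds for Riemann sums, and these converge in $\|\cdot\|_1$.
\end{proof}

\section{The equation for the velocity}

Define the tensors
\[
u=\partial_tg=-2\Rc,\qquad h=g-\gb=\int_0^tu\,ds,\qquad q=g^{-1}-\gb^{-1},\qquad G=\nabla-D.
\]

\begin{lemma}\label{lem:eq}
The families $u$, $h$, and $q$ are admissible, $[u]_2+[\Rb]\leq C\delta$, and
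\begin{equation}\label{eq:u}
\partial_tu=\Db u+F.
\end{equation}
Here $F$ is a fixed finite sum of terms $A*D^iu$, where $i\leq2$ and $A$ is a product of one or more factors taken from $q$, $Dh$, $D^2h$, and $\Rb$.
\end{lemma}
\begin{proof}
The evolution equation of the Ricci tensor \cite[\S7]{Hamilton} has the form
\[
\partial_tu=\Delta u+g^{-1}*\Rm*\,u.
\]
Into it we substitute $g^{-1}=\gb^{-1}+q$ and the standard identities
\begin{equation}\label{eq:ident}
\begin{gathered}
\Delta u=g^{ab}D_aD_bu+g^{-1}*\bigl(G*Du+DG*u+G*G*u\bigr),\\
\Rm=\Rb+DG*1+G*G,\qquad G=g^{-1}*Dh,\qquad Dq=g^{-1}*g^{-1}*Dh.
\end{gathered}
\end{equation}
This gives \eqref{eq:u}.

For the bounds, recall that $\partial_tG^k_{ij}=\frac12g^{km}(\nabla_iu_{jm}+\nabla_ju_{im}-\nabla_mu_{ij})$ and $G(0)=0$. By \eqref{eq:shi}, both $T=u$ and $T=\partial_tG$ satisfy $|\nabla^jT|\leq C_j\delta$ for all $j$. Since $D=\nabla-G$, the tensor $D^kT$ is a sum of contractions of the $\nabla^jT$, $j\leq k$, with products of the $D^iG$, $i<k$. Taking $T=\partial_tG$ and integrating in time, we get $|D^kG|\leq C_k\delta$ by induction on $k$. Taking $T=u$ then gives $|D^ku|\leq C_k\delta$. So $[u]_2+[\Rb]\leq C\delta$, and all spatial derivatives of $u$, $h$, and $q$ are bounded. Their time derivatives can be expressed through spatial ones by \eqref{eq:u}, $\partial_th=u$, and $\partial_tq=g^{-1}*g^{-1}*u$.
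\end{proof}

\section{The majorant argument}\label{sec:majorant}

We need one linear estimate, whose proof we defer to Section \ref{sec:linear}. Only the case $m=2$ is used for Theorem \ref{thm:main}.

\begin{proposition}\label{prop:linear}
Every admissible family $v$ of tensors of rank $m\geq1$ satisfies
\[
[v]_2\leq C\left([v(0)]_2+[(\partial_t-\Db)v]+m\delta[v]\right),
\]
where $C$ depends only on $n$.
\end{proposition}

\begin{proposition}\label{prop:key}
There is $\epsilon=\epsilon(n)\in(0,1/2]$ such that, if $\delta\leq\epsilon$, then
\[
|\partial_t^lu|\leq C\delta\epsilon^{-l}\,l!
\]
at $t=1$ for all $l\geq0$.
\end{proposition}
\begin{proof}
For an admissible family $T$, let $T_l=t^l\partial_t^lT/l!$ and $T_{-1}=0$. The operation $T\mapsto T_l$ commutes with $D$, and the Leibniz rule gives
\begin{equation}\label{eq:leibniz}
(S\otimes T)_l=\sum_{j=0}^lS_j\otimes T_{l-j},\qquad\partial_t(T_l)=(\partial_tT)_l+(\partial_tT)_{l-1}.
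\end{equation}
Fix $N$. For $0\leq\rho\leq1$, define the finite quantities
\[
\cN(T)=\sum_{l=0}^N\rho^l[T_l],\qquad a=a(\rho)=\cN(u)+\cN(Du)+\cN(D^2u).
\]
By \eqref{eq:leibniz} and Lemma \ref{lem:norm}, $\cN(S\otimes T)\leq7\cN(S)\cN(T)$. None of the constants below depends on $N$ or $\rho$.

We first estimate $F$. Since $h_0=\int_0^tu\,ds$ and $h_l=(t/l)u_{l-1}$ for $l\geq1$,
\begin{equation}\label{eq:h}
\cN(h)+\cN(Dh)+\cN(D^2h)\leq(1+\rho)a\leq2a.
\end{equation}
The matrix identity $q=-\gb^{-1}h\gb^{-1}-\gb^{-1}hq$ gives $\cN(q)\leq Ca+Ca\,\cN(q)$. Hence there is $c=c(n)\in(0,1]$ such that
\begin{equation}\label{eq:q}
\cN(q)\leq Ca\qquad\text{whenever }a\leq c.
\end{equation}
Also $\cN(\Rb)=[\Rb]\leq C\delta$. By the description of $F$ in Lemma \ref{lem:eq},
\[
\cN(F)\leq C(\delta+a)a\qquad\text{whenever }a\leq c.
\]

Next, \eqref{eq:u} and \eqref{eq:leibniz} give
\[
(\partial_t-\Db)u_l=F_l+F_{l-1}+\Db u_{l-1},
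\]
and $u_l(0)=0$ for $l\geq1$. Apply Proposition \ref{prop:linear} to $u_l$, multiply by $\rho^l$, and sum over $l\leq N$. The result is
\[
a\leq C\left([u(0)]_2+\cN(F)+\rho a+\delta a\right).
\]
So, for some $K=K(n)$, we have $a(0)=[u]_2\leq K\delta$ and
\begin{equation}\label{eq:quadratic}
a\leq K\delta+K(\rho+\delta+a)\,a\qquad\text{whenever }a\leq c.
\end{equation}

Choose $\epsilon\leq1/2$ with $3K\epsilon\leq c$ and $K(2+3K)\epsilon\leq1/2$, and let $\delta\leq\epsilon$. If $a(\rho)=3K\delta$ for some $\rho\leq\epsilon$, then \eqref{eq:quadratic} gives $a(\rho)\leq2K\delta$, which is absurd. Since $a$ is continuous in $\rho$, it follows that $a(\epsilon)<3K\delta$. In particular, $\epsilon^l|u_l|\leq3K\delta$ for $l\leq N$, and $N$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:est}]
Let $g(t)$ be as in Theorem \ref{thm:main}, where we may assume $M_0>0$. The metrics $g(t)$ are uniformly equivalent, and hence complete. Given $t_0\in(0,\Omega]$, put $\tau=\min\{t_0/2,\,\epsilon/M_0\}$. The rescaled solution
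\begin{equation}\label{eq:rescale}
\tilde g(t)=\tau^{-1}g\bigl(t_0+\tau(t-1)\bigr),\qquad t\in[-1,1],
\end{equation}
satisfies \eqref{eq:small} with $\delta=\tau M_0\leq\epsilon$. Applied to $\tilde g$, Proposition \ref{prop:key} and \eqref{eq:shi} give
\[
\tau^{l+1}|\partial_t^l\Rc(t_0)|_{g(t_0)}\leq C\tau M_0\,\epsilon^{-l}\,l!.
\]
Since $\tau^{-1}\leq C(M_0+t_0^{-1})$, this proves Theorem \ref{thm:est}.

Consequently, for each $t_1>0$ there is $B$ such that $|\partial_t^lg|_{g(0)}\leq B^{l+1}l!$ on $M\times[t_1,\Omega]$ for all $l$. For $t,t_0\in[t_1,\Omega]$, the Taylor polynomial of degree $l-1$ at $t_0$ therefore differs from $g(t)$ by at most $B(B|t-t_0|)^l$, uniformly on $M$. So the Taylor series converges to $g(t)$ in $BC(T_2(M))$ when $|t-t_0|<1/B$.
\end{proof}

\section{Proof of Proposition \ref{prop:linear}}\label{sec:linear}

We use the maximum principle in the following standard form (see, e.g., \cite[Chapter 12]{Chow}). On a complete manifold of bounded curvature, a bounded smooth function $W$ with $(\partial_t-\Db)W\leq0$ satisfies $W\leq\sup_MW(\cdot,0)$.

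Let $\mu=2C'm\delta$, where $C'=C'(n)$ is specified below. For an admissible tensor $f$ of rank $m$, the problem
\[
\partial_tw=\Db w-\mu w,\qquad w(0)=f,
\]
has an admissible solution $w(t)=P_tf$. We recall the usual construction. Solve the Dirichlet problems on an exhaustion of $M$, with $f$ cut off near the boundary. These solutions are bounded by $\|f\|_0$. Pull them back by $\exp_x$ to a ball of fixed radius in $T_xM$, on which, by \eqref{eq:shi}, the metric has derivatives of all orders bounded independently of $x$. Local parabolic estimates then give a limit, each derivative of which is bounded on $M\times[0,1]$ in terms of finitely many $\|f\|_k$. The maximum principle for $|w|^2$ shows that the solution is unique. Hence $P_t$ is linear and commutes with $\Db$, and Duhamel's formula holds for admissible families.

\subsection{Smoothing}
We claim that
\begin{equation}\label{eq:smoothing}
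\|P_tf\|_k\leq Ct^{(j-k)/2}\|f\|_j\qquad(j=0,1;\ k=2,3;\ 0<t\leq1).
\end{equation}
By the Ricci identity, for any tensor $w$ of rank $m$,
\begin{equation}\label{eq:comm}
D\Db w-\Db Dw=\Rb*Dw+D\Rb*w,
\end{equation}
where the right side consists of at most $3m+1$ double contractions, each with coefficient $\pm1$. Iterating this and using \eqref{eq:shi}, we find $C'=C'(n)$ such that $w=P_tf$ satisfies
\[
(\partial_t-\Db)|D^kw|^2\leq-2|D^{k+1}w|^2-2\mu|D^kw|^2+C'm\delta\sum_{i\leq k}|D^iw|^2
\]
for $0\leq k\leq3$. Put $W=\sum_{k=0}^3c_k(t)|D^kw|^2$, where $c_k=1$ for $k\leq j$ and $c_k=t^{k-j}/(k-j)!$ for $k>j$. For $k\geq1$, both $c_k$ and $c_k'$ are at most $c_{k-1}$. So the terms containing $c_k'$ are absorbed by the negative gradient terms, and
\[
(\partial_t-\Db)W\leq(4C'm\delta-2\mu)W=0.
\]
Thus $W\leq\|f\|_j^2$, which implies \eqref{eq:smoothing}.

Now apply \eqref{eq:smoothing} to the two parts of a decomposition $f=f'+f''$, and take $r=t^{1/4}$ in the definition of $[f]$. This gives
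\begin{equation}\label{eq:interp}
\|P_tf\|_2\leq Ct^{-3/4}[f],\qquad\|P_tf\|_3\leq Ct^{-5/4}[f].
\end{equation}

\subsection{Splitting Duhamel's integral}
Let $z=v-v(0)$ and $f=(\partial_t-\Db+\mu)z$. Then
\[
[f]\leq[(\partial_t-\Db)v]+\sqrt n\,[v(0)]_2+2\mu[v],\qquad z(t)=\int_0^tP_sf(t-s)\,ds.
\]
Given $r\in(0,1]$, write $z(t)=z'+z''$, where $z'$ is the integral over $s\leq\min\{r^4,t\}$ and $z''$ is the rest. Both parts are admissible, and by \eqref{eq:interp},
\[
\|z'\|_2\leq C[f]\int_0^{r^4}s^{-3/4}\,ds=4Cr[f],\qquad\|z''\|_3\leq C[f]\int_{r^4}^{\infty}s^{-5/4}\,ds=\frac{4C}{r}[f].
\]
The decompositions $D^iz(t)=D^iz'+D^iz''$, $i\leq2$, now show that $[z]_2\leq C[f]$. This proves Proposition \ref{prop:linear}, and completes the proof of Theorem \ref{thm:main}.\qed

\section{Mixed derivatives and local space-time analyticity.}\label{sec:mixed}

We now prove Theorem \ref{thm:mixed}. The additional input is Bando's estimate \cite{Bando} (see \cite[Chapter 13]{Chow} for the complete case). It provides $t_*=t_*(n)>0$ such that a complete solution with $|\Rm|\leq1$ on $M\times[0,T]$ satisfies $t^{k/2}|\nabla^k\Rm|_{g(t)}\leq C^{k+1}k!$ for $t\leq\min\{T,t_*\}$ and all $k$. If $\delta\leq t_*$ in \eqref{eq:small}, rescaling gives
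\begin{equation}\label{eq:bando}
|D^k\Rb|\leq C^{k+1}\delta\,k!.
\end{equation}

\subsection{Changing the connection}
We pass between connections by the familiar device of shrinking a radius of convergence in equal steps.

\begin{lemma}\label{lem:change}
Let $D$ and $\nabla=D+G$ be any two connections on a Riemannian manifold, and let $T$ be a tensor of rank $m$. If $|D^kG|\leq A^{k+1}k!$ and $|D^kT|\leq BA^kk!$ for all $k\geq0$, then $|\nabla^kT|\leq2B\,(2e(m+2)A)^k\,k!$ for all $k\geq0$.
\end{lemma}
\begin{proof}
Put $p_s(S)=\sum_k(s^k/k!)\sup|D^kS|$. For $0\leq s<\sigma\leq1/(2A)$, we have $p_\sigma(G)\leq2A$ and $p_\sigma(T)\leq2B$. The inequality $ks^{k-1}(\sigma-s)\leq\sigma^k$ gives $p_s(DS)\leq p_\sigma(S)/(\sigma-s)$. Since $\nabla S-DS$ is a signed sum of $\operatorname{rank}S$ contractions of $G$ with $S$, the Leibniz rule yields
\[
p_s(\nabla S)\leq\left((\sigma-s)^{-1}+2A\operatorname{rank}S\right)p_\sigma(S).
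\]
For $k\geq1$, apply this $k$ times with $\sigma-s=1/(2Ak)$ to get $|\nabla^kT|\leq2B\,(2A(2k+m))^k$. Finally, $2k+m\leq(m+2)k$ and $k^k\leq e^kk!$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mixed}(a)}
We repeat the proof of Proposition \ref{prop:key} with $[T]$ replaced by
\[
\langle T\rangle=\sum_{k=0}^N\frac{\rho^k}{k!}[D^kT],
\]
and $[T]_2$ by $\langle T\rangle_2=\langle T\rangle+\langle DT\rangle+\langle D^2T\rangle$. Lemma \ref{lem:norm} holds for $\langle\cdot\rangle$ by the Leibniz rule. The new $a(\rho)$ is again continuous, with $a(0)=[u]_2$. By \eqref{eq:bando}, $\langle\Rb\rangle+\langle u(0)\rangle_2\leq C\delta$ for $\rho\leq\rho_0$, where $\rho_0=\rho_0(n)\in(0,1]$. It remains only to check, for such $\rho$ and for $v$ of rank $2$, the linear estimate
\begin{equation}\label{eq:linear2}
\langle v\rangle_2\leq C\left(\langle v(0)\rangle_2+\langle(\partial_t-\Db)v\rangle+\delta\langle v\rangle_2\right).
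\end{equation}

Write
\[
E_k=D^k\Db v-\Db D^kv=\sum_{j<k}D^{k-1-j}(D\Db-\Db D)D^jv.
\]
By \eqref{eq:comm}, the $j$-th summand contains at most $(3j+7)\binom{k-j}{i}$ double contractions of $D^i\Rb\otimes D^{k-i}v$, and none unless $j\leq k-i$. Hence
\[
[E_k]\leq C\sum_{i=0}^k\binom ki(k-i+1)^2\,[D^i\Rb]\,[D^{k-i}v].
\]
Apply Proposition \ref{prop:linear} to $D^kv$, which has rank $k+2$, multiply by $\rho^k/k!$, and sum over $k\leq N$. The terms $[E_k]$ and $(k+2)\delta[D^kv]$ contribute at most
\[
C\bigl(\langle\Rb\rangle+\delta\bigr)\sum_{j=0}^N\frac{\rho^j(j+1)^2}{j!}[D^jv]\leq C\delta\langle v\rangle_2,
\]
because $(j+1)^2=j(j-1)+3j+1$. This proves \eqref{eq:linear2}.

The proof of Proposition \ref{prop:key} now gives $a(\epsilon)\leq\min\{C\delta,c\}$ whenever $\delta\leq\epsilon$, for a new $\epsilon(n)\leq\min\{\rho_0,t_*\}$. By \eqref{eq:ident}, \eqref{eq:h}, and \eqref{eq:q}, we also have $\cN(G)+\cN(\Rm)\leq C\delta$ at $\rho=\epsilon$. Since $N$ is arbitrary,
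\[
|D^kG|\leq C\delta\epsilon^{-k}k!,\qquad|D^k\partial_t^l\Rm|\leq C\delta\epsilon^{-k-l}k!\,l!
\]
at $t=1$. Lemma \ref{lem:change} with $T=\partial_t^l\Rm$, together with \eqref{eq:shi}, gives
\[
|\nabla^k\partial_t^l\Rm|_{g(1)}\leq C^{k+l+1}\delta\,k!\,l!.
\]
Undoing the rescaling \eqref{eq:rescale}, with $\delta=\tau M_0$, multiplies the right side by $\tau^{-1-k/2-l}$, and (a) follows.\qed

\subsection{Proof of Theorem \ref{thm:mixed}(b)}
Work at time $t_0$ on a small coordinate ball $V$ about $x_0$, with the Euclidean norm and flat connection $\partial$. The tensor $\Gamma=\nabla-\partial$ is analytic, so $|\partial^k\Gamma|\leq A^{k+1}k!$ on $V$ for some $A$. Lemma \ref{lem:change} with $G=T=\Gamma$ gives the same bound for $\nabla^k\Gamma$, with a larger $A$. By (a) and \eqref{eq:rf}, after enlarging $A$ again, $|\nabla^k\partial_t^lg|\leq A^{k+l+1}k!\,l!$. A second application of the lemma, passing from $\nabla$ to $\partial=\nabla-\Gamma$, yields $A'$ such that
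\[
|\partial^k\partial_t^lg(\cdot,t_0)|\leq(A')^{k+l+1}k!\,l!\qquad\text{on }V
\]
for all $k,l\geq0$. So the Taylor series of $g_{ij}$ in $(x,t)$ converges absolutely near $(x_0,t_0)$. Summed first in $x$, it equals $\sum_l\partial_t^lg_{ij}(x,t_0)(t-t_0)^l/l!$, and this is $g_{ij}(x,t)$ by Theorem \ref{thm:main}.\qed

\end{document}
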